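# The Threshold for Envy-Free Division Among Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $m$ items are divided among $g$ groups containing $n$ agents in total, and that the agents have independent random additive utilities. For groups of equal size, Manurangsi and Suksompong (2017) showed that an envy-free allocation is likely to exist if $m\ge Cn\log n$, and unlikely to exist if $m\le n-\omega(1)$. They left open this gap and the case of unequal groups.

We determine the number of items needed in their model, up to a constant factor, for every vector of group sizes. It is $\Theta(n+g\log g)$ for equal groups, and ranges from $\Theta(\log n)$ to $\Theta(n^2/\log n)$ in general. For many large equal groups with i.i.d. utilities, we prove a sharp threshold at $m=(1+o(1))n$. Efficient online algorithms attain these bounds. We also give a mechanism that is truthful in expectation and exactly envy-free with high probability, using nearly the optimal number of items.

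## 1. Introduction

### 1.1 The model

There are $n$ agents, partitioned into $g\ge2$ fixed groups $G_1,\dots,G_g$ of sizes $n_1\ge\dots\ge n_g\ge1$, and $m\ge1$ items. Agent $i$ has utility $u_{it}$ for item $t$, and $u_i(S)=\sum_{t\in S}u_{it}$. An *allocation* is a partition $(M_1,\dots,M_g)$ of the items. It is *envy-free* (EF) if $u_i(M_a)\ge u_i(M_b)$ for all $a,b$ and all $i\in G_a$.

Fix $\sigma\in(0,1/2)$. Throughout, we make assumption [A1] of Manurangsi and Suksompong [10]:

> **(A)** The utilities are independent, and $u_{it}\sim\mathcal D_t$, where $\mathcal D_t$ is a non-atomic distribution on $[0,1]$ with variance at least $\sigma^2$.

Write $\mu_t$ for the mean of $\mathcal D_t$ and $\xi_{it}=u_{it}-\mu_t$. Note that $\mu_t\ge\mathbb E u_{it}^2\ge\sigma^2$.

"With high probability" (w.h.p.) means with probability tending to $1$ as $n\to\infty$. The groups, $m$ and the distributions may vary with $n$. Logarithms are natural, and constants depend only on $\sigma$ unless stated otherwise.

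An *online* algorithm sees the utilities of one item at a time and allocates that item irrevocably. Our online algorithms know $m$, $\sigma$ and the means $\mu_t$, and can sample from each $\mathcal D_t$. They use polynomially many samples and arithmetic operations in expectation.

### 1.2 Previous results

For individuals ($g=n$), Dickerson et al. [2] proved that $O(n\log n)$ items suffice. For i.i.d. utilities with density bounded above and below, Manurangsi and Suksompong [11, 12] showed that $\Theta(n\log n/\log\log n)$ items are needed in general, while $m\ge2n$ suffices if $n$ divides $m$.

For fixed groups, the best bounds I know of are those of [10]. For sufficiently large groups of equal size, an EF allocation exists w.h.p. if $m\ge Cn\log n$. For equal groups and $m<n$, one exists with probability at most $g^{m-n}$. The upper bound also holds for two large unequal groups with symmetric distributions. That paper asks whether its results extend to unequal groups, and whether a truthful mechanism can be EF w.h.p.

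Garg, Narayan and Shen [4] answered the second question. Their mechanism is truthful in expectation and is EF w.h.p. for individuals when $m=\Omega(n\log n)$, even with correlated utilities. They also extend it to groups.

Two related lines of work study different problems. In [5], the allocator may choose the groups. For worst-case utilities and a constant number of comparably sized groups, the best guarantee is envy-freeness up to $\Theta(\sqrt n)$ items [9, 13].

### 1.3 New results

Define
$$
B=\max_{2\le k\le g}\ n_k\log\frac{k\,n_1}{n_2},
\qquad
m^*=g\log n+\frac{gB}{\log g}.
$$

**Theorem 1 (all group sizes).** There are constants $C,c>0$ such that, for all group sizes:

- **(a)** If $m\ge Cm^*$, an online algorithm finds an EF allocation w.h.p.
- **(b)** If $m\le c\,gB/\log g$, then w.h.p. no EF allocation exists.
- **(c)** If $m\le c\,g\log n$, there are distributions satisfying (A) for which w.h.p. no EF allocation exists.

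Thus the number of items needed to guarantee envy-freeness w.h.p. under (A) is $\Theta(m^*)$. Some special cases are:

| Group sizes | Order of $m^*$ |
|---|---|
| Equal | $n+g\log g$ |
| Equal, each at least $\log g$ | $n$ |
| Arbitrary, with $g$ bounded | $n_2\log(2n_1/n_2)$ |
| Two groups of size $n/4$, and $n/2$ singletons | $n^2/\log n$ |

In the last three rows, (a) and (b) match for *every* choice of distributions. The last row shows that the $O(n\log n)$ bound of [10] is false for unequal groups.

With many large groups we also find the exact constant.

**Theorem 2 (sharp threshold).** Let all utilities come from one fixed distribution. Let all groups have size $s$, with $g\to\infty$ and $s/\log g\to\infty$. For every fixed $\delta>0$, if $m\ge(1+\delta)n$, an online algorithm finds an EF allocation w.h.p.

In this setting, [10, Theorem 3] shows that w.h.p. no EF allocation exists when $m<n$.

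For small groups, particular distributions can beat the term $g\log g$. The next theorem gives the right order for the standard class of distributions.

**Theorem 3 (equal groups of any size).** Let the groups have equal sizes, and let all utilities come from one distribution whose density on $[0,1]$ lies between positive constants $\alpha$ and $\beta$. There is $C=C(\alpha,\beta)$ such that an EF allocation exists w.h.p. if $m\ge Cn$ and either $g$ divides $m$ or $m\ge Cg\log g/\log\log(2g)$.

Both bounds have the optimal order. The first is necessary by [10]. For the second, apply [11] to one agent from each group. It shows that as $g\to\infty$, w.h.p. no EF allocation exists if $m\le cg\log g/\log\log g$ and $m\bmod g\in[\sqrt g,\,g-\sqrt g]$.

**Theorem 4 (truthfulness).** If $m/(gB)\to\infty$, there is an online mechanism with the following properties.

- For every profile of reports, each item goes to each group with probability exactly $1/g$. In particular, the mechanism is truthful in expectation.
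- Under truthful reports, its output is EF w.h.p.

For equal groups the condition is $m=\omega(n\log g)$. When $g=n^{o(1)}$ this allows $m=o(n\log n)$, below the previous bound for existence alone. For bounded $g$ and arbitrary sizes, the condition is $m=\omega(m^*)$.

### 1.4 Approach

We first construct a lottery for one item. Every group is equally likely to win, and the members of the winning group receive prescribed expected gains. The gains within a group may have Euclidean norm of order $\sqrt{\log g}$.

We then use this lottery in stages of halving length. Each stage compensates the agents who were unusually unlucky in the previous one. This multiscale idea comes from the binary perceptron algorithm of Kim and Roche [8]; see also [1].

Finally, we give larger groups slightly larger bundles and compensate the smaller groups through the lottery.

## 2. Probabilistic tools

Besides the Chernoff bounds, we use the following standard inequalities.

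- **Hoeffding [7].** A sum of $k$ independent variables, each in an interval of length $1$, exceeds its mean by $y$ with probability at most $e^{-2y^2/k}$.
- **Bernstein–Freedman [3].** Suppose a martingale starts at $0$, has increments bounded by $1$ in absolute value, and has total conditional variance at most $V$. It ends above $y$ with probability at most $\exp(-y^2/(2V+2y/3))$.
- **Harris [6].** Under a product measure, a nondecreasing function and a nonincreasing function have nonpositive covariance.
- **Talagrand [15].** Under a product measure on $[0,1]^s$, a convex 1-Lipschitz function differs from its median by at least $y$ with probability at most $4e^{-y^2/4}$.

**Lemma 5.** Let $X_1,\dots,X_k$ be independent random vectors, each with density at most $K\ge2$ relative to some product probability measure on $[0,1]^s$. Let $f$ be convex and 1-Lipschitz, and put $F=f(\sum_tX_t)$. For an absolute constant $c>0$ and all $y\ge0$,
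$$
\Pr[F\ge\mathbb EF+y]\le\exp\left(-\frac{cy^2}{k\log K}\right).
$$

*Proof.* Given $X_1,\dots,X_{t-1}$, the quantity $\mathbb E[F\mid X_1,\dots,X_t]$ is a convex 1-Lipschitz function $\phi(X_t)$. By Talagrand's inequality, there is a number $\phi_0$ such that
$$
\Pr[|\phi(X_t)-\phi_0|\ge y]\le\min\{1,4Ke^{-y^2/4}\}\le2e^{-c'y^2/\log K}.
$$
So each increment of the Doob martingale of $F$ is conditionally subgaussian with variance proxy $O(\log K)$. Multiplying the conditional moment generating functions and applying Markov's inequality proves the claim. ∎

## 3. Allocating one item

In this section we drop the item index. Let $v\in[0,1]^n$, $d\in\{2,\dots,g\}$ and $T>0$. For each group put
$$
Z_a=\prod_{i\in G_a}(1+v_i\xi_i).
$$
Then $Z_a\ge0$ and $\mathbb EZ_a=1$.

**Procedure Lottery$(v,d,T)$.**

1. Each group $a$ is independently made a *bidder* with probability
$$
\frac{\min(Z_a,T)+\mathbb E(Z_a-T)_+}{T+1}\in[0,1].
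$$
2. A uniformly random set of $d$ groups is invited.
3. The winner $J$ is a uniformly random invited bidder. If there is none, $J$ is a uniformly random invited group.

The expectation in step 1 need not be computed. Draw an independent utility vector from the product law with relative density $Z_a$, by rejection sampling in each coordinate. Let $Z_a'$ be the value of $Z_a$ at this vector. Then $(1-T/Z_a')_+$ lies in $[0,1]$ and has mean $\mathbb E(Z_a-T)_+$, so it can be used instead.

**Lemma 6.** Let $i\in G_a$ and $b\ne a$.

1. $J$ is uniform on $[g]$. Given the utilities and the set of bidders, each group wins with probability at most $d/g$.
2. $\Pr[J=b\mid(u_j)_{j\in G_a}]$ is nonincreasing in each coordinate. In particular, $\mathbb E[\xi_i\mid J=b]\le0$.
3. For every $\theta>0$,
$$
\mathbb E[\xi_i\mid J=a]\ \ge\ \frac{d-1}{T+d-1}\Big(1-(2/T)^\theta\,\mathbb EZ_a^{1+\theta}\Big)\,v_i\operatorname{Var}(u_i).
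$$

*Proof.* Unconditionally, the groups are bidders independently with the same probability $q=1/(T+1)$. So $J$ is uniform by symmetry. Only invited groups can win, which completes part 1.

Let $\pi_1$ and $\pi_0$ be the probabilities that $a$ wins, given that it is or is not a bidder. Then $\pi_0=(1-q)^{d-1}/g$ and $q\pi_1+(1-q)\pi_0=1/g$. Hence $q(\pi_1-\pi_0)=\chi/g$, where
$$
\chi=1-(1+1/T)^{-(d-1)}\ge\frac{d-1}{T+d-1}.
$$
It follows that
$$
g\Pr[J=a\mid(u_j)_{j\in G_a}]=\text{constant}+\chi\min(Z_a,T).\tag{1}
$$
The right side is nondecreasing in each utility. By symmetry, the other groups share the remaining probability equally. With Harris's inequality, this proves part 2.

By (1), $\mathbb E[\xi_i\mid J=a]=\chi\,\mathbb E[\xi_i\min(Z_a,T)]$. Write $Z_a=Y(1+v_i\xi_i)$, where $Y$ is independent of $\xi_i$. The conditional expectation $\mathbb E[\xi_i\min(Z_a,T)\mid Y]$ is nonnegative by monotonicity. It equals $Yv_i\operatorname{Var}(u_i)$ when $Y\le T/2$. Finally,
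$$
\mathbb E[Y\mathbf 1_{Y\le T/2}]\ge1-(2/T)^\theta\,\mathbb EY^{1+\theta}\ge1-(2/T)^\theta\,\mathbb EZ_a^{1+\theta},
$$
where the last step is Jensen's inequality. This proves part 3. ∎

To adjust bundle sizes, we mix the lottery with an assignment that ignores utilities. Fix $d$ and $\varepsilon\in(0,1/2]$, and put
$$
\eta=\varepsilon\sigma^2/20.
$$
Call $(v,z)\in[0,1]^n\times[-\varepsilon,\varepsilon]^g$ *valid* if $\sum_bz_b=0$ and $\sum_{i\in G_a}v_i^2\le\log d$ for every $a$.

**Procedure Step$(v,z)$.** With probability $\varepsilon$, give the item to the winner of Lottery$(v,d,4(d-1))$. For each $b$, with probability $(1-\varepsilon+z_b)/g$, give it to group $b$ instead.

For valid parameters, the recipient $J$ has three properties.

- **(S1)** $\Pr[J=b]=(1+z_b)/g\in[\frac1{2g},\frac3{2g}]$.
- **(S2)** Given any utilities and set of bidders, $J=b$ has probability at most $(1+\varepsilon d)/g$. Hence, given $J=b$, the utilities have density at most $2d$ relative to their original law.
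- **(S3)** For $i\in G_a$ and $b\ne a$, we have $\mathbb E[\xi_i\mid J=a]\ge\eta v_i$ and $\mathbb E[\xi_i\mid J=b]\le0$.

Only the first inequality in (S3) needs a calculation. We have $\mathbb EZ_a^2\le\prod_{j\in G_a}(1+v_j^2/4)\le d^{1/4}$. By Lemma 6(3) with $\theta=1$, the conditional gain in the lottery is at least
$$
\frac15\left(1-\frac{d^{1/4}}{2(d-1)}\right)\sigma^2v_i\ge\frac2{25}\sigma^2v_i.
$$
Mixing multiplies this by $\varepsilon/(1+z_a)\ge2\varepsilon/3$, which leaves at least $\eta v_i$.

## 4. The multiscale algorithm

A *request* is a pair $(x,w)\in\mathbb R_{\ge0}^n\times\mathbb R^g$. Here $x_i$ is a private bonus for agent $i$ on her own bundle, and $w_b$ is a shift in everyone's value for bundle $b$. The request is *$y$-admissible* if
$$
\|x\|_\infty,\ \|w\|_\infty\le\frac{\eta y}4
\qquad\text{and}\qquad
\|x_{G_a}\|_2\le\frac{\eta y}4\sqrt{\log d}\quad\text{for all }a.
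$$

**Proposition 7.** There is a constant $C_0$ with the following property. Let $r=m/g$, $R=\varepsilon^2r$ and $\rho\ge1$, and suppose that
$$
R\ge C_0\log(g\rho),\qquad n_1\le\rho R\log d.
$$
For every $(r/2)$-admissible request $(x,w)$, there is an online algorithm, using only valid calls to Step, that with probability at least $1-1/R$ achieves
$$
u_i(M_a)-u_i(M_b)\ \ge\ x_i+w_a-w_b-h_a-h_b
$$
for all $a\ne b$ and $i\in G_a$. Here $h_b=C_0\sqrt{r\log(2b\rho)}$.

A union bound over the agents would give an error of order $\sqrt{r\log n}$. The improvement to $h_b$ is what makes our bounds tight.

### 4.1 Setup

Taking $C_0$ large makes $R$ as large as we need. Put
$$
\Lambda=\lceil\tfrac14\log_2R\rceil,\qquad r_\ell=2^{-\ell}r,\qquad\lambda_b=\log(2b\rho).
$$
For all $1\le\ell\le\Lambda$ we have $\varepsilon^2r_\ell\ge R^{3/4}/2$. For large $C_0$, therefore,
$$
R^{1/4}\sqrt{r_\ell}\log R\le\frac{\eta r_\ell}{16},\qquad
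\sqrt{r_\Lambda}\log R\le\sqrt r,\qquad
\lambda_b\le r,\qquad n_a\le\rho R^2.\tag{2}
$$

Split the items into $\Lambda$ consecutive stages. Stage $\ell<\Lambda$ has $\lceil gr_\ell\rceil$ items, and stage $\Lambda$ has the rest. Every stage $\ell$ then has between $gr_\ell$ and $2gr_\ell$ items. Let $W_\ell\ge\sigma^2gr_\ell$ be the sum of $\mu_t$ over stage $\ell$.

Call group $b$ *major* if $b\rho\le R^{1/4}$, and *minor* otherwise. There are at most $R^{1/4}$ major groups, each with at most $R^3$ members. Define tolerances
$$
\tau_b^\ell=2\sqrt{A\ell\,r_\ell\lambda_b},\qquad\text{where }A=\log_2(1280/\sigma^2).
$$
Here and below, a superscript $\ell$ on a named quantity denotes the stage.

### 4.2 The algorithm

Start with $(x^1,w^1)=(x,w)$. In stage $\ell$, if $(x^\ell,w^\ell)$ is $r_\ell$-admissible, allocate every item by Step$(v,z)$ with
$$
v_i=\frac{4x_i^\ell}{\eta r_\ell},\qquad z_b=\frac{g\,(w_b^\ell-\bar w^\ell)}{W_\ell},
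$$
where $\bar w^\ell$ is the average of the $w_b^\ell$. Admissibility makes these parameters valid. If the request is not admissible, use $v=0$ and $z=0$.

Let $M_b^\ell$ be the set of items that group $b$ receives in stage $\ell$. Put
$$
\Delta_b^\ell=\sum_{t\in M_b^\ell}\mu_t-\frac{(1+z_b)W_\ell}g,\qquad
S_{ib}^\ell=\sum_{t\in M_b^\ell}\xi_{it}.
$$
For $i\in G_a$, define the *damage* caused by each bundle:
$$
D_{ia}^\ell=x_i^\ell-S_{ia}^\ell,\qquad D_{ib}^\ell=S_{ib}^\ell\quad(b\ne a).
$$
For major $a$ and $i\in G_a$, the next request is
$$
w_a^{\ell+1}=-\Delta_a^\ell,\qquad
x_i^{\ell+1}=\sum_{b\text{ major}}(D_{ib}^\ell-\tau_b^\ell)_+.\tag{3}
$$
For minor groups and their members, the next request is zero.

### 4.3 Proof of Proposition 7

Let $\mathcal G_\ell$ consist of the history before stage $\ell$ together with the recipients of all items in stage $\ell$. The parameters are fixed within a stage. So, given $\mathcal G_\ell$, the utility vectors of the items in stage $\ell$ are independent, with laws described by (S2) and (S3). Define
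$$
N_{ib}^\ell=D_{ib}^\ell-\mathbb E[D_{ib}^\ell\mid\mathcal G_\ell],\qquad
F_{ab}^\ell=\Big(\sum_{i\in G_a}(N_{ib}^\ell-\tau_b^\ell)_+^2\Big)^{1/2}.
$$

**Step 1: estimates for major groups.** We claim that, with probability at least $1-1/(2R)$, the following hold for all $\ell$, all major $a,b$ (possibly equal) and all $i\in G_a$:
$$
r_\ell/4\le|M_b^\ell|\le4r_\ell,\qquad|\Delta_b^\ell|\le\sqrt{r_\ell}\log R,\tag{4}
$$
$$
N_{ib}^\ell\le\sqrt{r_\ell}\log R,\tag{5}
$$
$$
F_{ab}^\ell\le\sqrt{2n_ar_\ell}\,(2b\rho)^{-A\ell}+\sqrt{r_\ell\log d}\,\log R.\tag{6}
$$

Condition on the history before stage $\ell$. By (S1), $|M_b^\ell|$ has mean in $[r_\ell/2,3r_\ell]$, $\Delta_b^\ell$ has mean zero, and both have variance at most $3r_\ell$. By Bernstein's inequality, (4) fails with probability $O(e^{-c\log^2R})$.

Now condition on $\mathcal G_\ell$ and suppose that (4) holds. Hoeffding's inequality gives $\Pr[N_{ib}^\ell>y]\le e^{-y^2/(2r_\ell)}$. This bounds the failure probability of (5). It also gives
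$$
\mathbb E(N_{ib}^\ell-\tau_b^\ell)_+^2\le\int_0^\infty2y\,e^{-(y+\tau_b^\ell)^2/(2r_\ell)}\,dy\le2r_\ell(2b\rho)^{-2A\ell}.
$$
So $\mathbb EF_{ab}^\ell$ is at most the first term of (6).

The quantity $F_{ab}^\ell$ is the Euclidean distance from $\sum_{t\in M_b^\ell}(u_{it})_{i\in G_a}$ to a translated orthant. It is therefore a convex 1-Lipschitz function of that sum. By Lemma 5, with $k\le4r_\ell$ and $K=2d$, inequality (6) fails with probability at most $e^{-c\log^2R}$.

There are only $R^{O(1)}$ events in total, so the claim follows.

**Step 2: estimates for minor groups.** We claim that, with probability at least $1-1/(2R)$, two further statements hold. First,
$$
|M_b^1|\ge r_1/4\quad\text{for all }b.\tag{7}
$$
Second, for every minor $k$, all $a\ne b$ with $\max(a,b)=k$, and all $i\in G_a$,
$$
\max\Big\{\sum_\ell N_{ia}^\ell,\ \sum_\ell N_{ib}^\ell,\ \Big|\sum_\ell\Delta_k^\ell\Big|\Big\}\le30\sqrt{r\lambda_k}.\tag{8}
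$$

By the Chernoff bound, (7) fails with probability at most $ge^{-r/32}\le e^{-R/64}$.

Let $J_t$ be the recipient of item $t$. Each sum in (8) is the final value of a martingale indexed by the items. Its increments have one of the forms
$$
\pm\mathbf 1_{J_t=j}\big(u_{it}-\mathbb E[u_{it}\mid\text{past},J_t]\big),
\qquad
\mu_t\big(\mathbf 1_{J_t=j}-\Pr[J_t=j\mid\text{past}]\big),
$$
for a fixed group $j$. The increments are bounded by $1$, and the total conditional variance is at most $3r/2$. Since $\lambda_k\le r$, Freedman's inequality bounds each one-sided failure probability by $(2k\rho)^{-20}$.

For each $k$ there are at most $6k\rho R^2$ such events. Their total probability is at most
$$
\sum_{k:\ k\rho>R^{1/4}}6k\rho R^2(2k\rho)^{-20}\le R^{-2}.
$$
This proves the claim. From now on, assume (4)–(8).

**Step 3: all requests are admissible.** The first request is admissible by assumption. Suppose that $(x^\ell,w^\ell)$ is $r_\ell$-admissible. Then
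$$
D_{ib}^\ell\le N_{ib}^\ell\quad\text{for every agent }i\text{ and every group }b.\tag{9}
$$
To see this, let $i\in G_a$. For $b\ne a$, (S3) gives $\mathbb E[S_{ib}^\ell\mid\mathcal G_\ell]\le0$. For $b=a$, it gives
$$
\mathbb E[S_{ia}^\ell\mid\mathcal G_\ell]\ge\frac{4x_i^\ell|M_a^\ell|}{r_\ell}\ge x_i^\ell.
$$
The last inequality follows from (4) and (7), because $x_i^\ell=0$ unless $a$ is major or $\ell=1$.

By (3), (4), (5), (9) and (2),
$$
\|x^{\ell+1}\|_\infty,\ \|w^{\ell+1}\|_\infty\le R^{1/4}\sqrt{r_\ell}\log R\le\eta r_\ell/16.
$$

Next, the hypothesis $n_a\le\rho\varepsilon^2r\log d$ implies $\sqrt{2n_ar_\ell}\le(2\rho)^\ell\varepsilon r_\ell\sqrt{\log d}$. For major $a$, the triangle inequality, (9), (6) and (2) now give
$$
\begin{aligned}
\|x_{G_a}^{\ell+1}\|_2
&\le\sum_{b\text{ major}}F_{ab}^\ell\\
&\le\Big(\varepsilon(2\rho)^{-(A-1)\ell}\sum_{b\ge1}b^{-2}+\frac\eta{16}\Big)r_\ell\sqrt{\log d}\\
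&\le\Big(2^{2-A}\varepsilon+\frac\eta{16}\Big)r_\ell\sqrt{\log d}
\ =\ \frac{\eta r_{\ell+1}}4\sqrt{\log d}.
\end{aligned}
$$
So the next request is $r_{\ell+1}$-admissible. By induction, admissibility and (9) hold in every stage.

**Step 4: adding up the stages.** For $i\in G_a$ and $b\ne a$, the definitions give
$$
u_i(M_a)-u_i(M_b)=\sum_\ell(w_a^\ell+\Delta_a^\ell)-\sum_\ell(w_b^\ell+\Delta_b^\ell)+\sum_\ell(x_i^\ell-D_{ia}^\ell-D_{ib}^\ell).
$$

The first sum equals $w_a+\Delta_a^\Lambda$ if $a$ is major, and $w_a+\sum_\ell\Delta_a^\ell$ if $a$ is minor. By (2), (4) and (8), it is within $30\sqrt{r\lambda_a}$ of $w_a$. Likewise, the second sum is within $30\sqrt{r\lambda_b}$ of $w_b$.

If $a$ or $b$ is minor, then so is $k=\max(a,b)$. By (8) and (9), the third sum is then at least $x_i-60\sqrt{r\lambda_k}$.

If both are major, (3) gives $D_{ia}^\ell+D_{ib}^\ell\le x_i^{\ell+1}+\tau_a^\ell+\tau_b^\ell$ for $\ell<\Lambda$. In the last stage, (9), (5) and (2) give $D_{ia}^\Lambda+D_{ib}^\Lambda\le2\sqrt r$. The third sum therefore telescopes, and is at least
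$$
x_i-\sum_\ell(\tau_a^\ell+\tau_b^\ell)-2\sqrt r.
$$

The series $\sum_\ell\sqrt{\ell2^{-\ell}}$ converges. So in all cases the total error is $O(\sqrt{r\lambda_a}+\sqrt{r\lambda_b})$, with a constant independent of $C_0$. Taking $C_0$ large completes the proof. ∎

## 5. Existence and truthfulness

**Corollary 8.** There is a constant $C_1$ such that, if
$$
R=\frac{\varepsilon^2m}g\ge C_1\Big(\log n+\frac B{\log d}\Big),
$$
then an online algorithm using only valid calls to Step is EF with probability at least $1-1/R$.

*Proof.* Take $\rho=n_1/n_2$. Then $\log(g\rho)\le2\log n$ and $n_1=\rho n_2\le\rho B/\log2$. So the hypotheses of Proposition 7 hold for large $C_1$. Use the request
$$
w_1=0,\quad x_i=0\ \ (i\in G_1);\qquad w_a=-2h_a,\quad x_i=4h_a\ \ (a\ge2,\ i\in G_a).
$$
Its entries are $O(\sqrt{r\log n})$. For $a\ge2$,
$$
\|x_{G_a}\|_2^2=16C_0^2\,r\,n_a\log(2a\rho)\le32C_0^2\,rB.
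$$
Since $(\eta r)^2=\sigma^4rR/400$, the request is $(r/2)$-admissible for large $C_1$.

The guaranteed margin $x_i+w_a-w_b-h_a-h_b$ equals

- $h_b-h_1$ if $a=1$;
- $h_a-h_1$ if $b=1$;
- $h_a+h_b$ otherwise.

All three are nonnegative. ∎

**Proof of Theorem 1(a).** Apply Corollary 8 with $d=g$ and $\varepsilon=1/2$. The failure probability is at most $4g/m=O(1/\log n)$. ∎

We will use the inequality
$$
B\ge\tfrac12\log n.\tag{10}
$$
The concave function $y\log(2n_1/y)$ is at least $\log(2n_1)$ at both ends of $[1,n_1]$. So the term $k=2$ in the definition of $B$ gives $B\ge\log n_1$. The term $k=g$ gives $B\ge\log g$. Since $n\le gn_1$, (10) follows.

**Proof of Theorem 4.** As in the random assignment mechanism of [10] and the mechanisms of Mossel and Tamuz [14], we make the marginals independent of the reports. We do so by letting a rare event cancel the bias of our algorithm.

Take $d=2$ and $\varepsilon=\sqrt{4C_1gB/m}=o(1)$. By (10), Corollary 8 applies with $R=4C_1B\to\infty$. Simulate its algorithm on the reported utilities.

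Let $p_{tb}$ be the probability that the simulation gives item $t$ to group $b$, given its past and the current set of bidders. This probability is explicit. By (S2), $p_{tb}\le(1+2\varepsilon)/g$ for all reports. Hence
$$
q_{tb}=\frac{(1+2\varepsilon)/g-p_{tb}}{2\varepsilon}
$$
is a probability distribution over $b$.

Toss one coin at the start. With probability $1/(1+2\varepsilon)$, allocate all items as the simulation does. Otherwise, allocate each item $t$ according to $(q_{tb})_b$, while the simulation continues unchanged. For any reports, item $t$ goes to group $b$ with probability
$$
\mathbb E\left[\frac{p_{tb}+2\varepsilon q_{tb}}{1+2\varepsilon}\right]=\frac1g.
$$
Under truthful reports, the output is EF with probability at least $1-2\varepsilon-1/R=1-o(1)$. ∎

## 6. The sharp threshold

**Proof of Theorem 2.** Let $\mu$ and $\sigma^2$ be the mean and variance of the distribution. In this proof, constants may also depend on $\delta$. Put
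$$
r=m/g\ge(1+\delta)s,\qquad L=\log g,\qquad H=\sigma\sqrt{2rL}.
$$
Then $L\to\infty$, and $L$, $\log n$ and $H$ are all $o(r)$. Choose constants $0<\gamma\le\theta<1/2$ such that
$$
(1-\theta)\sqrt{\frac{1+\delta}{1+2\theta}}>1+2\theta,\qquad4C_0\sqrt\gamma\le\theta\sigma.
$$

**First phase.** Allocate each of the first $m_0=\lfloor(1-\gamma)m\rfloor$ items by Lottery$(v,g,T)$, where $T=g/L$ and every $v_i$ equals
$$
v_0=\sqrt{\frac{2L}{(1+2\theta)\sigma^2s}}=o(1).
$$
By Taylor expansion,
$$
\mathbb EZ_a^{1+\theta}=\Big(1+\big(\tfrac12+o(1)\big)\theta(1+\theta)\sigma^2v_0^2\Big)^s\le g^{\frac{\theta(1+\theta)}{1+2\theta}+o(1)}=o(T^\theta).
$$
Lemma 6(3) therefore gives a conditional gain of at least $(1-o(1))\sigma^2v_0$ per item won.

Let $M_b^0$ be the bundles from this phase, and put $S_{ib}=\sum_{t\in M_b^0}\xi_{it}$. The winners are independent and uniform. So w.h.p. every $b$ satisfies
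$$
|M_b^0|=m_0/g+O(\sqrt{rL})\le r.
$$
Condition on such a sequence of winners. For $i\in G_a$ and large $n$,
$$
\mathbb ES_{ia}\ge(1-\gamma-o(1))\,r\sigma^2v_0\ge(1+2\theta)H.
$$

Define
$$
y_i=\big((1+2\theta)H-S_{ia}\big)_+,\qquad y_i'=\Big(\max_{b\ne a}S_{ib}-(1+\theta)H\Big)_+.
$$
Set $x_i=y_i+y_i'$ and $w_b=\mu\,(m_0/g-|M_b^0|)$. By construction,
$$
u_i(M_a^0)-u_i(M_b^0)\ge\theta H-x_i-w_a+w_b.\tag{11}
$$

**The remaining deficits are small.** We claim that w.h.p.
$$
\|x\|_\infty,\ \|w\|_\infty=o(r),\qquad\max_a\|x_{G_a}\|_2=o(r\sqrt L).\tag{12}
$$
The bound on $w$ is immediate.

We have $y_i\le|S_{ia}-\mathbb ES_{ia}|$. Hoeffding's inequality gives $\|y\|_\infty=O(\sqrt{r\log n})$ w.h.p. The vector $(S_{ia}-\mathbb ES_{ia})_{i\in G_a}$ has expected norm at most $\sqrt{sr}\le r$. Given its winner, the utility vector of an item has relative density at most $g$. Lemma 5 with $K=g$ therefore shows that
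$$
\|y_{G_a}\|_2\le r+O(L\sqrt r)=o(r\sqrt L)
$$
with probability at least $1-g^{-2}$.

To bound $y'$, fix $a$. For each item won by another group, the conditional law of $(u_{it})_{i\in G_a}$ has a nonincreasing density relative to the original product law, by Lemma 6(2). Each $y_i'$ is nondecreasing in these utilities. Applying Harris's inequality one item at a time, we may bound the upper tails of $y_i'$ and $\|y_{G_a}'\|_2$ under the original product law.

Under that law, the $y_i'$ for $i\in G_a$ are independent. Bernstein's inequality gives
$$
\Pr[y_i'>0]\le g\exp\left(-\frac{(1+\theta)^2H^2}{2\sigma^2r+O(H)}\right)=g^{1-(1+\theta)^2+o(1)}\le g^{-\theta}.
$$
For $\zeta\ge0$, Hoeffding's inequality gives $\Pr[y_i'>\zeta]\le ge^{-2\zeta^2/r}$. Take the geometric mean of these two bounds, with weights $1/(1+\theta)$ and $\theta/(1+\theta)$. The powers of $g$ cancel, and
$$
\Pr[y_i'>\zeta]\le e^{-\theta\zeta^2/r}.
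$$
Hence $\|y'\|_\infty=O(\sqrt{r\log n})$ w.h.p. The same tail bound gives $\mathbb E\exp(\theta(y_i')^2/(2r))\le2$, so
$$
\Pr\big[\|y_{G_a}'\|_2^2>4rs/\theta\big]\le2^se^{-2s}=o(1/g).
$$
Since $rs\le r^2=o(r^2L)$, a union bound over the groups proves (12).

**Second phase.** There remain $gr'$ fresh items, where $\gamma r\le r'\le2\gamma r$. Apply Proposition 7 to them with $d=g$, $\varepsilon=1/2$, $\rho=1$ and the request $(x,w)$.

Its hypotheses $r'/4\ge C_0L$ and $s\le r'L/4$ hold for large $n$. The request is admissible by (12). The error satisfies
$$
h_a+h_b\le2C_0\sqrt{2\gamma r\cdot2L}\le\theta H.
$$
So w.h.p. the second phase adds at least $x_i+w_a-w_b-\theta H$ to the margin of each $i\in G_a$ against each $b\ne a$. Together with (11), this proves envy-freeness. ∎

## 7. Lower bounds

All utilities are almost surely positive, so an EF allocation has no empty bundle. We may therefore assume $m\ge g$. Fix one *representative* in each group.

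We refine the first moment argument of [10] by applying it only to the largest groups. To make this effective, we first show that all bundles must be small.

**Lemma 9.** Let $r_0\ge m/g\ge1$ and $Q=48r_0/\sigma^2$. With probability at least $1-e^{-gr_0}$, every bundle of every EF allocation has at most $Q$ items. Moreover, there are at most $g^{2Q}$ sets of at most $Q$ items.

*Proof.* In any allocation, at least $g/2$ groups receive at most $2r_0$ items. If the allocation is EF, their representatives value every bundle at most $2r_0$. So a bundle $S$ with $|S|>Q$ yields a set $P$ of at least $g/2$ representatives with
$$
\sum_{i\in P}u_i(S)\le2r_0|P|.
$$
For fixed $P$ and $S$, this sum has mean at least $48r_0|P|\ge24gr_0$. By the Chernoff bound, it is at most half its mean with probability at most $e^{-3gr_0}$. There are at most $2^{g+m}\le e^{2gr_0}$ pairs $(P,S)$, which proves the first claim.

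For the second claim,
$$
\sum_{j\le Q}\binom mj\le g^Q(1+1/g)^m\le g^Qe^{r_0}\le g^{2Q}.\qquad∎
$$

**Proof of Theorem 1(b).** Take $r_0=cB/\log g$ with $c\le\sigma^2/768$, and define $Q$ as in Lemma 9. Let $k$ attain the maximum in the definition of $B$. Put $\rho=n_1/n_2$ and $\nu=n_1+\dots+n_k$.

Fix disjoint nonempty sets $M_1,\dots,M_k$. Let $p_a$ be the probability that an agent likes $M_a$ best among these sets. It is the same for all agents. Ties have probability zero, so $\sum_{a\le k}p_a=1$. The probability that there is no envy among the first $k$ groups is
$$
\prod_{a\le k}p_a^{n_a}\le\prod_{a\le k}(n_a/\nu)^{n_a},
$$
by the weighted AM–GM inequality.

For $2\le a\le k$ we have $\nu/n_a\ge\max(a,\rho)\ge\sqrt{a\rho}$. Using $k!\ge k^{k/2}$ and $k-1\ge k/2$, we obtain
$$
\sum_{a\le k}n_a\log\frac\nu{n_a}\ge\frac{n_k}2\sum_{a=2}^k\log(a\rho)\ge\frac{kn_k}4\log(k\rho)=\frac{kB}4.
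$$
By Lemma 9, an EF allocation exists with probability at most
$$
e^{-gr_0}+g^{2Qk}e^{-kB/4}\le e^{-cB}+e^{-kB/8}.
$$
This tends to zero by (10). ∎

**Proof of Theorem 1(c).** Choose weights $\psi_1,\dots,\psi_m\in(2\sigma,1)$ whose subset sums are all distinct. Choose $\kappa>0$ so small that $\psi_t+\kappa\le1$ for all $t$, and any two distinct subset sums differ by more than $m\kappa$. Let
$$
u_{it}=\psi_tI_{it}+U_{it},
$$
where the $I_{it}$ are fair bits and the $U_{it}$ are uniform on $[0,\kappa]$, all independent. These distributions satisfy (A).

Put $r_0=c\log n\ge m/g$ and $Q=48r_0/\sigma^2$. Take $c$ small enough that $4^{r_0}\le2^Q\le n^{1/4}$. Since $n\le gn_1$, one of the following cases holds.

*Case 1: $n_1\ge\sqrt n$.* Fix a proper subset $M_1$ of the items with $|M_1|\le Q$, and an item $t\notin M_1$. An agent in $G_1$ envies the owner of $t$ if her bits are $0$ on $M_1$ and $1$ on $t$. This has probability at least $n^{-1/4}/2$, independently for each agent. By Lemma 9, an EF allocation exists with probability at most
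$$
e^{-gr_0}+g^{2Q}e^{-n^{1/4}/2}=o(1).
$$

*Case 2: $g\ge\sqrt n$.* Fix an allocation with nonempty bundles. At least $g/2$ of them have at most $2r_0$ items. Among these, call the $\lfloor g/4\rfloor$ of least total weight *light*, and the $\lfloor g/4\rfloor$ of greatest total weight *heavy*.

The representative of a group with a light bundle envies a heavy bundle if all her bits on it are $1$. This has probability at least $4^{-r_0}\ge g^{-1/2}$, independently for all $\lfloor g/4\rfloor^2$ pairs. So an EF allocation exists with probability at most
$$
g^m\exp\big(-\lfloor g/4\rfloor^2g^{-1/2}\big)=\exp\big(O(g\log^2g)-\Omega(g^{3/2})\big)=o(1).\qquad∎
$$

## 8. Small equal groups

**Proof of Theorem 3.** The cases not covered by Theorem 1 follow by adapting the threshold matching method of [11].

Let $s=n/g$. Choose $\kappa\in(0,1)$ with $8e\beta/\alpha\le e^{1/(6\kappa)}$. The density bound implies (A), and $m^*=O(n+g\log g)$. So Theorem 1(a) handles $s\ge\kappa\log g$. Assume $s<\kappa\log g$, which forces $g\to\infty$. By Theorem 1(a) again, we may also assume $m\le g\log^2g$.

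Put $k=\lfloor m/g\rfloor$ and $p=g^{-2/3}$. Choose $\tau$ so that $\Pr[u_{it}\ge1-\tau]^s=p$. Then $\tau\le g^{-2/(3s)}/\alpha$, and hence
$$
8e\beta\tau\le g^{-1/(2s)}.
$$
Join a group to an item if all its members value the item at least $1-\tau$. This gives a random bipartite graph with independent edges of probability $p$.

Split the items into blocks of $g$, padding the last block with independently drawn dummy items. By Hall's theorem, a block with no perfect matching contains an empty $j\times(g-j+1)$ subgraph for some $j$. This has probability at most $2\sum_{j\ge1}(g^2e^{-pg/2})^j$. So w.h.p. all blocks have perfect matchings. Also, w.h.p. no two groups have nine common real neighbors, because $g^2(mp^2)^9=o(1)$.

Condition on a graph with both properties. Allocate the real items along matchings chosen from the graph alone. Let $\iota=0$ if $g$ divides $m$, and $\iota=1$ otherwise. Each bundle has between $k$ and $k+\iota$ items, and each agent values her own bundle at least $k(1-\tau)$. So if $i\in G_a$ envies group $b$, then
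$$
\sum_{t\in M_b}(1-u_{it})\le k\tau+\iota.
$$

For large $C$ we have $k\ge16$, so $M_b$ contains at least $j=\lceil k/2\rceil$ non-neighbors of $a$. For these items the $u_{it}$ are conditionally independent, with densities at most $\beta/(1-p)\le2\beta$. By the formula for the volume of a simplex, $i$ envies $b$ with probability at most
$$
\frac{(2\beta(k\tau+\iota))^j}{j!}\le\big(4e\beta(\tau+\iota/k)\big)^j\le\max\{g^{-k/(4s)},\ \iota k^{-k/4}\}.
$$
The last step uses $k\ge(8e\beta)^2$, which holds for large $C$.

For large $C$ the hypotheses also give $k\ge12s$, and $k\log k\ge12\log g$ when $\iota=1$. The probability above is therefore at most $g^{-3}$. A union bound over the at most $ng\le g^2\log g$ pairs $(i,b)$ completes the proof. ∎

## 9. Remaining questions

The exact threshold constant is determined here only in the setting of Theorem 2. It remains open for a bounded number of groups, where the problem resembles the binary perceptron. The mechanism of Theorem 4 is truthful in the weak sense used in [10], since no report changes an agent's expected utility. It is open whether a truthful mechanism can be EF w.h.p. with only $O(m^*)$ items.
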